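\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tree}{\mathsf{tree}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Legal}{\mathsf{Legal}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Good}{\mathsf{Good}}

\begin{document}

\title{Church's Problem for Greatest Fixed Points\\ of Indexed Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a finite-state specification on infinite trees is met by a continuous function, and whether a transducer for such a function can be found. If the function must also return the evidence that it meets the specification, the problem is decidable, a continuous solution yields a computable one, and on compact input types finite memory and bounded look-ahead suffice. If the evidence need only exist, as for a sentence of monadic second-order logic, the problem is decidable exactly for the tree shapes with finitely many infinite branches. For every other shape it is $\Sigma^1_1$-complete already for safety specifications, and a solvable specification may have no computable solution. On the binary tree, one fixed sentence has a continuous solution if and only if $0^\sharp$ exists.
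\end{abstract}

\section*{Introduction}

Continuous functions on streams are represented by transducers, which are elements of a nested fixed point~\cite{HPG}. The same holds for final coalgebras of containers~\cite{GHP}, and P.~Hyvernat~\cite{Hyv} extended the representation to indexed containers by reading a tree as the stream of its layers. In discussing completeness, he points to two obstacles to actually obtaining a transducer: a modulus of continuity has to be supplied, and a continuous function need not be computable. We determine when these obstacles disappear for a function described by a finite-state specification. This is Church's synthesis problem, with trees in place of streams.

For streams, both obstacles disappear. B\"uchi and Landweber~\cite{BL} solved the problem for letter-by-letter transducers. Holtmann, Kaiser and Thomas~\cite{HKT} showed that it is decidable whether an $\omega$-regular specification is met by an arbitrary continuous function, and that finite memory and constant look-ahead then suffice. Partial domains and some asynchronous specifications are treated in~\cite{FW}, and functions given by transducers in~\cite{DFKL,CD}. For finite trees, L\"oding and Winter~\cite{LW} synthesize top-down transducers from deterministic specifications. We know of no earlier answer for continuous functions on infinite trees.

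A tree automaton determines a family of types $\Run(t,s)$, the accepting runs on an input $t$ and an output $s$. There are two ways to ask for a program meeting it:
\[
  (\Pi t)\,(\Sigma s)\ \Run(t,s)
  \qquad\text{and}\qquad
  (\Pi t)\,(\Sigma s)\ \|\Run(t,s)\|\,,
\]
where $\|\cdot\|$ only records that a type is inhabited. On streams, determinization reduces the second to the first. On trees they are very far apart.

The first problem is decidable (Theorem~\ref{thm:relevant}), for all families given by finite indexed containers with nested least and greatest fixed points, and for inputs drawn from such nested fixed points. The second is classified by the shape of the trees (Theorem~\ref{thm:truncated}). It is decidable if there are finitely many infinite branches. Otherwise it is $\Sigma^1_1$-complete for safety specifications, and the necessary look-ahead can exceed every hyperarithmetical bound. With uncountably many branches, the answer for a single sentence of Rabin's decidable logic depends on a large cardinal hypothesis.

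The decision procedure extends to trees the idea of abstracting blocks of input by their effect on an automaton~\cite{HKT,KZ}. The main step in the lower bounds is Proposition~\ref{prop:audit}. A tree automaton cannot compare the order of events on different branches, but continuity can be used to enforce such an order. The final appeal to the Martin--Harrington theorem follows Finkel~\cite{Fin}, who used it for games defined by counter automata. Our specifications have no counters, and their satisfiability and validity are decidable.

\section{Preliminaries I. Trees and Continuous Functions}

\subsection{Shapes}

We work in ZFC. An \emph{indexed container} has a set of states $i$, actions $a\in A(i)$, responses $d\in D(i,a)$ and next states $n(i,a,d)$. An element of its greatest fixed point at $i$ is a \emph{strategy}: an action, together with a strategy at the next state for each response. We view a strategy as a partial labelling of the finite sequences of responses by actions, with the topology of pointwise convergence.

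All alphabets are finite and nonempty. Fix an alphabet $\Delta$ of \emph{directions}.

\begin{defi}
A \emph{shape} is a nonempty prefix-closed regular set $S\subseteq\Delta^*$. Its $k$th \emph{layer} consists of its nodes of length (or \emph{depth}) $k$. A \emph{branch} is an infinite word all of whose prefixes are in $S$.
\end{defi}

The space $\Sigma^S$ of $\Sigma$-labelled trees of shape $S$ is the greatest fixed point of a finite indexed container. Its states are those of a deterministic automaton for $S$, its actions are the labels, and its responses are the available directions. We write $\Tree(\Sigma)$ when $S=\Delta^*$, and $t_u$ for the subtree of $t$ at $u$.

Two shapes will matter: the \emph{binary tree} $\{0,1\}^*$ and the \emph{comb} $1^*0^*$. The \emph{spine} of the comb is $1^*$, and its $j$th \emph{tooth} is $1^j00^*$, for $j\geq0$.

\subsection{Layered Transducers}

Let $f:\Sigma^S\to\Gamma^S$ be continuous. By compactness it has a \emph{modulus}: a function $g$ with $g(k)\geq k$ such that the first $g(k)$ layers of $t$ determine the first $k$ layers of $f(t)$. A \emph{code} of $f$ is a modulus together with the finite tables that record this dependence. It describes a transducer that reads finitely many layers before writing each new one, that is, a general layered simulation in the sense of~\cite{Hyv}.

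If an algorithm with an oracle computes $f$ on all inputs, then, by compactness again, a code of $f$ is computable from that oracle.

\section{Preliminaries II. Logic and Games}

\subsection{Monadic Logic}

A set of labelled trees is \emph{regular} if it is definable in monadic second-order logic (MSO) with the successor relations. The lexicographic order, finiteness of a set of nodes and the parity of the size of a finite set are all definable. We use the following results, for which see~\cite{Rab,Tho}.

\begin{thm}[Rabin; B\"uchi, McNaughton]\label{thm:rabin}
The MSO theory of a shape is decidable. Regular sets of trees are, effectively, those accepted by nondeterministic parity automata. Regular sets of streams are, effectively, those accepted by deterministic parity automata.
\end{thm}

\subsection{Parity Games}

Our games are played by Input (he) and Output (she). A player who cannot move loses. An infinite sequence of \emph{priorities} from $\{0,\dots,\ell\}$ is \emph{accepting} if the largest one that occurs infinitely often is even.

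Consider a game on an arbitrary set $V$ of positions, played in rounds of bounded length. Each round ends with a priority and a new position, and Output wins an infinite play if its priorities are accepting. For $Z_0,\dots,Z_\ell\subseteq V$, let $\Phi(Z_0,\dots,Z_\ell)$ be the set of positions from which she can ensure that Input gets stuck or the round ends with some priority $c$ in $Z_c$.

\begin{thm}[\cite{EJ,Wal}]\label{thm:parity}
Output wins exactly from the positions in $\eta_\ell Z_\ell\cdots\eta_0Z_0.\,\Phi(Z_0,\dots,Z_\ell)$, where $\eta_c$ is $\nu$ for even $c$ and $\mu$ for odd $c$.
\end{thm}

\subsection{Effective Descriptive Set Theory}

All pointclasses are lightface. The first three facts below can be found in~\cite{Mos}.

\begin{thm}\label{thm:dst}\leavevmode
\begin{enumerate}
\item A $\Sigma^1_1$ subset of $2^\N$ has the form $\{z\mid T_z\text{ has an infinite path}\}$, where the tree $T_z\subseteq\N^*$ is uniformly computable from $z$.
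\item \textup{(Kleene)} Having an infinite path is a $\Sigma^1_1$-complete property of computable trees $T\subseteq\N^*$. Some computable tree has infinite paths but no hyperarithmetical one.
\item \textup{(Shoenfield)} A $\Sigma^1_2$ sentence is true iff it is true in the constructible universe $L$.
\item \textup{(Martin~\cite{Mar}, Harrington~\cite{Har})} All games with a $\Sigma^1_1$ payoff are determined iff $0^\sharp$ exists.
\end{enumerate}
\end{thm}

In the last point, moves may be taken to be bits, by the usual coding of integer moves. Recall that $0^\sharp$ exists if there is a measurable cardinal, and does not exist in $L$.

\section{Specifications as Indexed Containers}

\subsection{Parity Containers}

\begin{defi}
A \emph{parity container} $w$ over $\Sigma$ consists of
\begin{itemize}
\item a finite set $Q$ of states, each with a priority, and an initial state $q_0$,
\item finite sets $A(q,\sigma)$ of actions, for $q\in Q$ and $\sigma\in\Sigma$,
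\item finite sets $D(q,\sigma,a)$ of responses,
\item a next state and direction $n(q,\sigma,a,d)\in Q\times\Delta$.
\end{itemize}
It induces a container indexed on $Q\times\Tree(\Sigma)$. At $(q,t)$ we take $\sigma$ to be the root label of $t$, and we move to $(q',t_\delta)$ when $n(q,\sigma,a,d)=(q',\delta)$. We write $\Win_w(t)$ for the set of strategies at $(q_0,t)$ all of whose infinite plays have accepting priorities.
\end{defi}

This is an alternating tree automaton, read as a family of types. Priorities express the nesting of least and greatest fixed points~\cite{San}. Input types are described in a similar way.

\begin{defi}
A \emph{path type} $X\subseteq\Tree(\Sigma)$ is given by a complete deterministic parity automaton $\alpha$ over $\Sigma\times\Delta$. It consists of the trees all of whose labelled branches are accepted. We write $X_r$ for the set obtained by starting $\alpha$ in state $r$.
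\end{defi}

After padding absent nodes with a dummy label, the greatest fixed point of a finite indexed container is a closed path type. Nested fixed points, such as the stream processors of~\cite{HPG} over finite alphabets, are path types too.

\subsection{Two Synthesis Problems}

\begin{defi}
A \emph{section} of $w$ over $X$ is a continuous function $f$ on $X$ such that $f(t)\in\Win_w(t)$ for all $t\in X$.
\end{defi}

Given a nondeterministic parity automaton on $\Sigma\times\Gamma$-labelled trees, take as actions the pairs of an output label and a matching transition, and as responses the directions. Then $\Win_w(t)$ is $(\Sigma s)\,\Run(t,s)$. Finding a section thus includes the first problem of the introduction. By Theorem~\ref{thm:rabin}, the second problem is the following one.

\begin{defi}
A \emph{specification} over a shape $S$ is an MSO sentence $\varphi$ about pairs $(t,s)\in\Sigma^S\times\Gamma^S$, for some alphabets $\Sigma$ and $\Gamma$. It is a \emph{safety} specification if it defines a closed set. A \emph{realizer} of $\varphi$ is a continuous $f:\Sigma^S\to\Gamma^S$ such that $(t,f(t))\models\varphi$ for all $t$.
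\end{defi}

\section{Synthesis of Sections}

Fix $w$ and $X$. We first take the product of $w$ with $\alpha$ and with a deterministic parity automaton for the condition ``if the priorities of $\alpha$ are accepting, so are those of $w$''. Actions and responses are unchanged, and so is $\Win_w(t)$ for $t\in X$. We may therefore assume that
\begin{itemize}
\item each state $q$ of $w$ records the current state $r(q)$ of $\alpha$,
\item an infinite play along a branch rejected by $\alpha$ is accepting.
\end{itemize}
Let $V=\{(q,t)\mid t\in X_{r(q)}\}$. A subset of $V$ is \emph{regular} if its fibre over each $q$ is.

\subsection{Blocks}

A \emph{block} is a finite nonempty prefix-closed set $P\subseteq\Delta^*$. Its \emph{frontier} $\partial P$ is the set of minimal nodes outside $P$. Let $(q,t)\in V$, and for $h\in\partial P$ let $r_h$ be the state that $\alpha$ reaches at $h$ from $r(q)$. The trees $t'\in X_{r(q)}$ that agree with $t$ on $P$ are obtained by choosing the subtrees $t'_h\in X_{r_h}$ \emph{independently}.

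A \emph{fragment} on $P$ is a strategy for the plays from $(q,t)$ cut off when they reach $\partial P$. There are finitely many fragments, and they depend only on $q$ and the labels in $P$. An \emph{exit} $e$ of a fragment is one of its plays that reaches $\partial P$. It has a last node $h_e$, a last state $q_e$, and a largest priority $c_e$ among the states after the first.

\begin{defi}
Let $Z=(Z_0,\dots,Z_\ell)$ be subsets of $V$. The block $P$, labelled as in $t$, \emph{secures} $(q,Z)$ if for every $t'\in X_{r(q)}$ that agrees with $t$ on $P$, there is a fragment on $P$ such that
\[
  (q_e,t'_{h_e})\in Z_{c_e}\qquad\text{for every exit $e$.}
\]
We let $\Phi(Z)$ be the set of $(q,t)\in V$ such that some block of $t$ secures $(q,Z)$.
\end{defi}

\begin{lem}\label{lem:finite}
The operator $\Phi$ is monotone and takes only finitely many values. If the $Z_c$ are regular, then $\Phi(Z)$ is effectively regular, and it is decidable whether a labelled block secures $(q,Z)$.
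\end{lem}

\begin{proof}
Monotonicity is clear. Call $\{(q,c)\mid r(q)=r,\ (q,t)\in Z_c\}$ the \emph{$r$-profile} of a tree $t\in X_r$. Whether a fragment is suitable for $t'$ depends only on the $r_h$-profiles of the subtrees $t'_h$. These subtrees are chosen independently. Hence whether a labelled block secures $(q,Z)$ depends on $Z$ only through the set of $r$-profiles that occur, for each $r$. There are finitely many possibilities for these sets.

The existence of a suitable fragment means that Output wins a finite game whose positions consist of a node of $P\cup\partial P$, a state and the largest priority met so far. Its winning region is described by finitely many sets of nodes subject to local conditions. So, when $Z$ is regular, ``$P$ secures $(q,Z)$'' is an MSO property of $(t,P)$. We conclude by Theorem~\ref{thm:rabin}.
\end{proof}

Put $W=\eta_\ell Z_\ell\cdots\eta_0Z_0.\,\Phi(Z)$. Every fixed point in this expression is a value of $\Phi$, for any choice of the outer variables. By Lemma~\ref{lem:finite}, each is therefore reached from $\emptyset$ or $V$ in finitely many iterations, and we can test when this has happened. So $W$ is regular and can be computed.

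\subsection{From Sections to the Fixed Point}

\begin{lem}\label{lem:necessary}
If $w$ has a section over $X$, then $(q_0,t)\in W$ for all $t\in X$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:parity}, $W$ is Output's winning region in the following game. At $(q,t)$, she chooses a block $P$, he chooses $t'\in X_{r(q)}$ agreeing with $t$ on $P$, she chooses a fragment, and he chooses an exit $e$. The round ends at $(q_e,t'_{h_e})$ with priority $c_e$.

Let $f$ be a section. Before round $k$, Output holds a tree $T_k\in X$ and a finite play $\rho_k$ of $w$ on $T_k$ that follows $f(T_k)$. This play ends at a node $u_k$ in a state $q_k$, and the current position is $(q_k,(T_k)_{u_k})$. Initially $T_0=t$ and $\rho_0$ is empty.

By continuity, there is $n_k$ such that $\rho_k$ follows $f(T)$ for all $T\in X$ that agree with $T_k$ down to depth $n_k$. She chooses the block of all nodes of depth at most $n_k$. When he chooses $t'$, she obtains $T_{k+1}$ from $T_k$ by replacing the subtree at $u_k$ with $t'$. Then $T_{k+1}\in X$, and $\rho_k$ follows $f(T_{k+1})$. She plays the fragment that $f(T_{k+1})$ prescribes after $\rho_k$. His exit extends $\rho_k$ to $\rho_{k+1}$.

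She is never stuck, so suppose that the game is infinite. The $u_k$ converge to a branch, the $T_k$ to a tree $T_\infty$, and the $\rho_k$ to a play $\rho$ on $T_\infty$ along that branch. If $\alpha$ rejects the branch, then $\rho$ is accepting.

Otherwise $T_\infty\in X$, since each other branch has the same labels in $T_\infty$ as in some $T_k$. Each $\rho_k$ follows $f(T_j)$ for all $j\geq k$, and so follows $f(T_\infty)$ by continuity. Thus $\rho$ follows $f(T_\infty)$, and is again accepting. In both cases Output wins.
\end{proof}

\subsection{From the Fixed Point to Transducers}

In the game above Output sees whole infinite trees. To obtain a transducer we first record why $W$ is a fixed point, in a finite graph.

\begin{lem}\label{lem:modes}
One can compute a finite set of \emph{modes} $m$, with regular sets $Y_m\subseteq V$, such that:
\begin{enumerate}
\item there is an initial mode with set $W$, and a mode $\bot$ with $Y_\bot=\emptyset$;
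\item each $m\neq\bot$ has successors $m\cdot0,\dots,m\cdot\ell$, and $Y_m=\Phi(Z^m)$, where $Z^m=(Y_{m\cdot0},\dots,Y_{m\cdot\ell})$;
\item the edge labels of every infinite path that avoids $\bot$ are accepting.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0=\Phi$ and $F_{j+1}=\eta_jZ_j.\,F_j$. By induction on $j$, for all regular parameters $Z_j,\dots,Z_\ell$, we build a graph with edge labels below $j$ that satisfies~(3). Its initial mode has set $F_j(Z_j,\dots,Z_\ell)$, and for $m\ne\bot$,
\[
  Y_m=\Phi(Y_{m\cdot0},\dots,Y_{m\cdot(j-1)},Z_j,\dots,Z_\ell)\,.
\]
For $j=0$ one mode besides $\bot$ suffices. We now pass from $j$ to $j+1$.

If $j$ is even, take the graph whose parameter $Z_j$ is the greatest fixed point, and send all $j$-edges to its initial mode. An infinite path either takes infinitely many $j$-edges or eventually stays in the old graph.

If $j$ is odd, let $U_0=\emptyset$ and $U_{i+1}=F_j(U_i,Z_{j+1},\dots,Z_\ell)$, and choose $n$ with $U_{n+1}=U_n$. Take the graphs $G_0,\dots,G_n$ for the parameters $Z_j=U_0,\dots,U_n$, disjoint except for $\bot$. Send the $j$-edges of $G_{i+1}$ to the initial mode of $G_i$, and those of $G_0$ to $\bot$. The new initial mode is that of $G_n$. An infinite path that avoids $\bot$ eventually stays in one $G_i$.
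\end{proof}

A section is \emph{finite-state with bounded look-ahead} if its strategies are played by a machine with finitely many memory states that sees, at each step, only the response and the labels within a fixed distance below the current node.

\begin{thm}\label{thm:relevant}
It is decidable whether a parity container has a section over a path type $X$. If it has one, we can compute a program for a computable section. If moreover $X$ is closed, there is a finite-state section with bounded look-ahead.
\end{thm}

\begin{proof}
The condition $\{q_0\}\times X\subseteq W$ is decidable, and it is necessary by Lemma~\ref{lem:necessary}. Assume that it holds, and let $T\in X$ be the input.

A \emph{task} consists of a finite play ending at a node $u$ in a state $q$, a mode $m\neq\bot$, and a block $P$ of $T_u$ that secures $(q,Z^m)$. The program finds a first task, for the empty play and the initial mode, by searching for a block. To execute a task, it searches for
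\begin{itemize}
\item a fragment on $P$ with $m\cdot c_e\neq\bot$ for every exit $e$, and
\item for every exit $e$, a block of $T_{uh_e}$ that secures $(q_e,Z^{m\cdot c_e})$.
\end{itemize}
Each candidate is finite, and by Lemma~\ref{lem:finite} it can be tested by reading finitely many labels of $T$. The search succeeds. Indeed, the definition of securing, applied to $t'=T_u$, gives a fragment with $(q_e,T_{uh_e})\in Y_{m\cdot c_e}$ for all $e$, and Lemma~\ref{lem:modes} then gives the blocks.

The program appends the fragment to its output and creates one task for each exit. Blocks are nonempty, so each action of the output is produced after finitely many tasks. An infinite play of the output splits into exits whose priorities $c_e$ label a path of modes that avoids $\bot$. It is therefore accepting. This gives a computable, hence continuous, section.

Suppose now that $X$ is closed. We need only consider states $r$ that $\alpha$ reaches at some node of some tree in $X$. The set $X_r$ consists of the trees that can be substituted at that node without leaving $X$, so it is compact. For each $t\in X_r$ and each pair $(q,m)$ with $r(q)=r$ and $(q,t)\in Y_m$, choose a block $P(t,q,m)$ of $t$ that secures $(q,Z^m)$. The trees that agree with $t$ on all these blocks form a clopen neighbourhood $O_r(t)$ of $t$. Choose a finite set $E_r\subseteq X_r$ whose neighbourhoods cover $X_r$.

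We now use only the labelled blocks $P(t,q,m)$ with $t\in E_{r(q)}$. For the first task, take $t\in E_{r(q_0)}$ whose neighbourhood contains $T$. To execute a task, find for each $h\in\partial P$ the first $t^h\in E_{r_h}$ with $T_{uh}\in O_{r_h}(t^h)$. Apply the definition of securing to the tree that has the subtrees $t^h$ below $P$. This gives a fragment with $(q_e,t^{h_e})\in Y_{m\cdot c_e}$ for all $e$. Give the exit $e$ the block $P(t^{h_e},q_e,m\cdot c_e)$, on which $T_{uh_e}$ and $t^{h_e}$ agree. Only finitely many blocks and fragments occur, and the $t^h$ are found by reading to a bounded depth below $u$.
\end{proof}

\section{Marking Games}

We turn to realizers. A specification sees only the completed trees. We show that it can nevertheless impose rules on every stage of a process that builds them one node at a time.

\subsection{Enforcing an Order by Continuity}

Given a shape $S$ and an alphabet $U$, a \emph{marking} is a partial function $\pi$ from $S$ to $U\times\{0,1\}$.

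\begin{defi}
A \emph{marking game} on $S$ is given by MSO formulas $\Legal_a(v)$ for $a\in U$, and MSO sentences $\Bad$ and $\Good$, all about markings. A position is a finite marking $\pi$ with a \emph{bound} $b\in\N$. Initially $\pi$ is empty and $b=0$. In each round,
\begin{enumerate}
\item Input chooses $a\in U$ and a node $v$ with $|v|\geq b$ and $\pi\models\Legal_a(v)$,
\item Output chooses a bit $y$ and a new bound $b>|v|$,
\item the mark $v\mapsto(a,y)$ is added to $\pi$.
\end{enumerate}
Output loses if the marking ever satisfies $\Bad$, or if the play is infinite and the limit marking fails $\Good$. Otherwise she wins.
\end{defi}

\begin{prop}\label{prop:audit}
From a marking game on $S$ one can compute a specification $\varphi$ over $S$ such that every winning strategy of Output computes a code of a realizer of $\varphi$, and conversely. If $\Good$ is always true, $\varphi$ is a safety specification.
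\end{prop}

\begin{proof}
Let $\Sigma=U\uplus\{\mathtt{wait},\mathtt{end}\}$ and $\Gamma=\{0,1,\mathtt{stop}\}$. Given $(t,s)$, a node is \emph{live} if neither it nor any of its ancestors has input label $\mathtt{end}$. A \emph{request} is a live node $v$ with $t(v)\in U$. It is \emph{stopped} if $s(v)=\mathtt{stop}$. The requests that are not stopped, with their two labels, form a marking $\pi(t,s)$. The sentence $\varphi$ says that none of the following happens.
\begin{itemize}
\item[(F1)] There are finitely many live nodes, no request is stopped, and $\pi(t,s)\models\Bad$.
\item[(F2)] There are finitely many live nodes, exactly one request $v$ is stopped, and $\pi(t,s)\models\Legal_{t(v)}(v)$.
\item[(F3)] There are infinitely many requests, none is stopped, and $\pi(t,s)\not\models\Good$.
\end{itemize}
In particular, $\varphi$ holds as soon as two requests are stopped. If (F1) or (F2) holds, this is determined by the labels of the root, the live nodes and their children, which are finitely many. These two conditions are therefore open, which proves the last claim.

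\emph{From a strategy to a realizer.} Given $t$, list its requests $v_0,v_1,\dots$ by depth, and lexicographically within a layer. We treat them in turn as moves of Input, keeping a play that follows the strategy and whose bound is respected by the next request. At $v_k$, let $\pi_k$ be the current marking.
\begin{enumerate}
\item If $\pi_k\not\models\Legal_{t(v_k)}(v_k)$, stop $v_k$ and all later requests.
\item Otherwise let $(y,b)$ be the reply of the strategy. If there is a later request of depth less than $b$, stop $v_k$ and all later requests.
\item Otherwise output $y$ at $v_k$ and continue.
\end{enumerate}
Other nodes get the label $0$. Each output label is computed from the strategy and finitely many input labels.

If case~(2) occurs, two requests are stopped. If case~(1) occurs, then either two requests are stopped, or $v_k$ is the only stopped request and $\pi(t,s)=\pi_k$, so that (F2) fails. If neither case occurs, $\pi(t,s)$ is the marking of a finite or infinite play that follows the strategy, so (F1) and (F3) fail. Hence $\varphi$ always holds.

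\emph{From a realizer to a strategy.} Let $f$ be a realizer. After Input's moves $(a_0,v_0),\dots,(a_k,v_k)$, let $t^k$ have the label $a_j$ at $v_j$ for $j\leq k$, and $\mathtt{wait}$ elsewhere. Output answers $y_k=f(t^k)(v_k)$. Using the modulus, she chooses $b_k>|v_k|$ such that $f(t)(v_k)=y_k$ whenever $t$ agrees with $t^k$ on the nodes of depth less than $b_k$. All later marks have depth at least $b_k$.

Let $\bar t^k$ be $t^k$ with every node of depth $b_k$ relabelled $\mathtt{end}$. It has finitely many live nodes, its requests are $v_0,\dots,v_k$, and $f(\bar t^k)(v_j)=y_j$ for all $j\leq k$. Assume inductively that $y_0,\dots,y_{k-1}$ are bits. Since Input's last move was legal, $y_k=\mathtt{stop}$ would give (F2) on $\bar t^k$. So $y_k$ is a bit, and the failure of (F1) shows that the new marking is not $\Bad$. The same holds for the empty marking, by considering a tree with $\mathtt{end}$ at the root.

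In an infinite play, the $t^k$ converge to a tree $t$ with $f(t)(v_j)=y_j$ for all $j$. The failure of (F3) shows that the limit marking is $\Good$.
\end{proof}

\subsection{Running Machines}

\begin{defi}
A \emph{machine game} is given by a Turing machine $M$, which reads an infinite sequence of bits and prints letters from an alphabet $\Lambda$, and by a regular set $K$ of $\Lambda$-labelled binary trees. Input and Output choose bits alternately, Input first. Output wins if $M$ prints infinitely many letters on the resulting sequence and these letters, placed layer by layer and from left to right, form a tree in $K$. When $K$ contains all trees, we speak of a \emph{recurrence game}.
\end{defi}

\begin{prop}\label{prop:machines}
From a machine game one can compute a marking game on the binary tree. From a recurrence game one can compute a marking game on the comb in which $\Good$ is always true. In both cases, a winning strategy of Output in either game computes one in the other.
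\end{prop}

\begin{proof}
We first replace $M$ with a deterministic counter machine $N$~\cite{Min}. It alternates between storing the next pair of bits and simulating one more step of $M$, if the bits needed for that step are available. We put $N$ in the following form.

Each state $p$ has an \emph{operation}, $+c$ or $-c$ for some counter $c$. A spare counter is incremented when there is nothing else to do. Some states are \emph{reading} states, and some are \emph{printing} states with an associated letter. A step in state $p$ receives two bits $(x,y)$, prints if $p$ is printing, and performs the operation. The next state is determined by $p$, the bits and the set of counters that are now zero. In a reading state, the bits are the next moves of the two players, and in other states they are ignored. Counters start at zero. On every input, $N$ runs forever, reads infinitely often, never decrements a zero counter, and prints what $M$ prints.

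\emph{The run on a comb.} A step is recorded by two marks.
\begin{itemize}
\item Input places a \emph{control mark} $(p,x)$ on the spine. Output's answer is $y$.
\item Input places a \emph{counter mark}, labelled with the operation $o$ of $p$, on the first tooth that has no mark labelled $o$. The answer is ignored.
\end{itemize}
Since depths increase during a play, the latest control mark is the deepest one. For each operation $o$, the marks labelled $o$ occupy an initial segment of the teeth, one on each. So the counter $c$ is zero iff the same teeth carry $+c$ and $-c$.

Call $o$ \emph{pending} if the number of control marks with operation $o$ and the number of counter marks labelled $o$ have different parities. The rules are as follows. If $o$ is pending, Input must place its counter mark, at any depth on the prescribed tooth. If nothing is pending, he must place a control mark anywhere on the spine, with any bit $x$ and with the next state of $N$ (the initial state if there is no control mark yet).

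These rules are MSO-definable. By induction on the play, the two numbers above are equal, except between the two marks of a step with operation $o$, when they differ by one. The plays therefore record exactly the runs of $N$. Input always has legal moves of arbitrarily large depth.

Thus a strategy of Output in the marking game computes one in the machine game. She simulates Input's marks at the first legal nodes, with his actual bits at reading steps and $0$ at the others. Conversely, a strategy in the machine game tells her which bits to answer at reading steps. It remains to define $\Bad$ and $\Good$ and to choose her bounds.

\emph{Recurrence games.} Prefix two non-reading steps to $N$, so that step $0$ does not print and step $1$ does. Let $\Bad$ say that there is a printing control mark and that, if the deepest one is at $1^j$, some tooth of index at least $j$ carries a mark.

An infinite play marks teeth of unbounded index. If it avoids $\Bad$, it therefore contains infinitely many printing steps. So a winning strategy in the marking game gives one in the recurrence game.

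Conversely, let $\tau$ win the recurrence game. By K\"onig's lemma, for each $k$ there is a least $H(k)$ such that every run following $\tau$ prints at least $k$ times in its first $H(k)$ steps. The function $H$ is nondecreasing and computable from $\tau$. During step $i$, Output chooses bounds that are at least $H(i+2)$. For $k\geq1$, the $k$th printing step has index at least $k$, so its control mark has depth at least $H(k+1)$. Every step $i$ before the next printing step satisfies $i<H(k+1)$, and its counter mark lies on a tooth of index at most $i$. Hence $\Bad$ never holds.

\emph{General machine games.} Let $\Bad$ be false. Record the run on the comb rooted at the node $1$, and use the subtree at $0$ for the printed letters. A printing step has a third mark, a \emph{data mark} labelled with its letter. It is due when no operation is pending and the numbers of printing control marks and of data marks have different parities. It must then be placed before the next control mark.

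A \emph{slot} is the node $0$ or a child of a data mark. It is \emph{free} if there is no data mark at or below it. Its \emph{height} is the number of data marks strictly above it. Consider the leftmost free slot whose height has the same parity as that of the rightmost free slot. Input must place the data mark at or below this slot. This rule is MSO-definable.

By induction, the free slots are pairwise incomparable, and their heights from left to right are $h+1,\dots,h+1,h,\dots,h$ for some $h$ that occurs at least once. Indeed, the rule replaces the first slot of height $h$ by two of height $h+1$. Define the $i$-child of a data mark $z$ as the topmost data mark at or below $zi$. With these definable successor relations, the data marks form a binary tree that is filled layer by layer, from left to right.

Let $\Good$ say that there are infinitely many data marks and that this tree is in $K$. An infinite play is then $\Good$ iff Output wins the corresponding play of the machine game. Her bounds play no role, and she can take $b=|v|+1$.
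\end{proof}

\section{Synthesis of Realizers}

\subsection{Three Kinds of Shapes}

Recognize $S$ by a partial deterministic automaton whose states are all reachable and accepting. A shape $S'$ \emph{embeds} in $S$ if there is a computable injection $S'\to S$ such that its image and the images of the successor relations are MSO-definable.

A specification over $S'$ then gives one over $S$ that ignores the labels outside the image. This preserves safety. Realizers of the two specifications compute each other, by restricting labellings and extending them with a constant.

\begin{lem}\label{lem:shapes}
If $S$ has finitely many branches, its layers have bounded size. If it has infinitely many, the comb embeds in it. If it has uncountably many, the binary tree embeds in it. If it has countably many, each strongly connected component of its automaton is a simple cycle or a single state without a loop.
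\end{lem}

\begin{proof}
Suppose that some state, reached by a word $u$, has two loops $a$ and $b$ with different first letters. Then $u\{a,b\}^*$ is an embedded binary tree, which contains the comb, and $S$ has uncountably many branches.

Otherwise the components have the stated form. Every branch ends by going round one cycle, so there are countably many. If some cycle leads to another, there are words $u,a,c,b$ with $ua^*cb^*\subseteq S$, where $a,b,c$ are nonempty and $a,c$ have different first letters. Then $S$ has infinitely many branches, and the comb embeds by $1^j\mapsto ua^j$ and $1^j0^{i+1}\mapsto ua^jcb^i$.

If no cycle leads to another, there are finitely many branches. A node of given depth is then determined by the acyclic parts of its path before and after its cycle, so the layers have bounded size.
\end{proof}

\begin{lem}\label{lem:thin}
If $S$ has countably many branches, every regular subset of $\Sigma^S$ is effectively arithmetical.
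\end{lem}

\begin{proof}
Fix a nondeterministic parity tree automaton. For each state $i$ of the automaton of $S$, let $S_i$ be the shape recognized from $i$. We show that acceptance of a labelling of $S_i$, from any state of the tree automaton, is arithmetical. We use induction on the number of states reachable from $i$.

If $i$ is on no cycle, acceptance is a finite Boolean combination of conditions on the root label and on the immediate subtrees, to which the induction hypothesis applies. Otherwise follow the branch that goes round the cycle of $i$. At each node, record its label and, for each child off the branch, the set of states from which that subtree is accepted. By the induction hypothesis, this stream is arithmetical in the tree. Acceptance of the tree is a regular property of the stream, and acceptance by a deterministic parity automaton is arithmetical.
\end{proof}

\subsection{The Classification}

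\begin{thm}\label{thm:truncated}
Let $S$ be a shape.
\begin{enumerate}
\item If $S$ has finitely many branches, realizability over $S$ is decidable. A realizable specification is realized by a finite-state transducer on layers with constant look-ahead.
\item If $S$ has infinitely many branches, realizability of safety specifications is $\Sigma^1_1$-complete, and the existence of a computable realizer is undecidable. Some realizable safety specification has no realizer with a hyperarithmetical modulus, and in particular no computable realizer.
\item If $S$ has countably many branches, realizability is a $\Sigma^1_2$ property. A specification is realizable iff it is realizable in $L$.
\item If $S$ has uncountably many branches, realizability is both $\Sigma^1_2$-hard and $\Pi^1_2$-hard. There is a specification which, provably in \textup{ZFC}, is realizable iff $0^\sharp$ exists.
\end{enumerate}
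\end{thm}

\begin{proof}
(1) This case is essentially the theorem of~\cite{HKT}. Let $\kappa$ bound the size of the layers. The left-to-right list of automaton states on a layer determines the list on the next layer and the successor relations between the two. These data are therefore ultimately periodic. Writing each layer as one padded letter turns a specification into a regular set of streams over $\Sigma^\kappa\times\Gamma^\kappa$. A deterministic parity automaton for it is a parity container with one direction, whose actions are the output letters. Theorem~\ref{thm:relevant} applies.

(2) For a closed specification $R$, a function $f$ is a realizer iff, for all $t$ and $k$, the first $k$ layers of $(t,f(t))$ extend to an element of $R$. Such extendability is decidable by Theorem~\ref{thm:rabin}. Coherence of the tables of a code can also be checked table by table. So the codes of realizers form a $\Pi^0_1$ subset of $\N^\N$, and realizability is $\Sigma^1_1$.

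Let $T\subseteq\N^*$ be a computable tree. Consider the recurrence game whose machine ignores Input's bits, parses Output's bits as $0^{n_0}1\,0^{n_1}1\cdots$, and prints after the $k$th group if $(n_0,\dots,n_k)\in T$. Infinite paths of $T$ and winning strategies of Output compute each other. Propositions~\ref{prop:audit} and~\ref{prop:machines} and Lemma~\ref{lem:shapes} give, effectively, a safety specification $\varphi_T$ over $S$ such that infinite paths of $T$ and codes of realizers compute each other.

Hardness follows from Theorem~\ref{thm:dst}(2). If $T$ consists of the words $0^n$ such that a given program has not halted after $n$ steps, then $\varphi_T$ has a computable realizer iff the program does not halt.

Now let $T$ have infinite paths but no hyperarithmetical one. Suppose that a realizer of $\varphi_T$ has a hyperarithmetical modulus $g$. There are finitely many possible tables at each level, so the codes of realizers with modulus $g$ are the infinite paths of a $g$-computable tree with $g$-computably bounded branching. Its leftmost infinite path is computable in the Turing jump of $g$. This yields a hyperarithmetical path of $T$, a contradiction.

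(3) By Lemma~\ref{lem:thin}, the statement ``there is a code of a function $f$ such that $(t,f(t))\models\varphi$ for all $t$'' is $\Sigma^1_2$. The translation is provable in ZFC, so it is also valid in $L$. Apply Theorem~\ref{thm:dst}(3).

(4) Let $B\subseteq2^\N$ be $\Sigma^1_1$, with trees $T_z$ as in Theorem~\ref{thm:dst}(1). A machine reading $z$ can print the binary tree in which the coloured nodes are the words $0^{n_0}1\cdots0^{n_k}1$ with $(n_0,\dots,n_k)\in T_z$. Then $z\in B$ iff some branch has infinitely many coloured nodes, which is a regular condition. Using several colours, every game whose payoff is a Boolean combination of $\Sigma^1_1$ sets is a machine game. By Propositions~\ref{prop:audit} and~\ref{prop:machines} and Lemma~\ref{lem:shapes}, we can compute a specification over $S$ that is realizable iff Output wins this game.

Taking a $\Pi^1_1$ payoff that depends only on Output's bits gives $\Sigma^1_2$-hardness. Taking a $\Sigma^1_1$ payoff that depends only on Input's bits gives $\Pi^1_2$-hardness.

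Finally, let $(B_e)$ be a uniform enumeration of the $\Sigma^1_1$ subsets of $2^\N$, and let $G_e$ be the game in which the first player wins iff the play is in $B_e$. Consider the following game. Input names $e$ by playing $0^e1$, while Output's bits are ignored. He loses if he never plays $1$. With her next bit she chooses a side in $G_e$. They then play $G_e$, his next bit being ignored if she chose to move first. She wins iff her side does.

The payoff is the union of a $\Sigma^1_1$ set and a $\Pi^1_1$ set. Output has a winning strategy iff, for every $e$, one side of $G_e$ has a winning strategy. By Theorem~\ref{thm:dst}(4), this holds iff $0^\sharp$ exists.
\end{proof}

\section*{Concluding Remarks}

\subsection*{Consequences for Completeness}

Theorem~\ref{thm:relevant} is an effective completeness result. For the families given by parity containers, the mere existence of a continuous inhabitant of $(\Pi t)\,\Win_w(t)$ yields a program, and no modulus has to be supplied.

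One truncation destroys this. The specification in Theorem~\ref{thm:truncated}(2) is met by a layered simulation in the set-theoretic model, but by no closed term of a type theory whose terms compute. For the specification in Theorem~\ref{thm:truncated}(4), ZFC neither proves nor refutes that a layered simulation meets it, provided that ZFC with $0^\sharp$ is consistent. So although layering turns every tree into a stream, it preserves the synthesis theory of streams only when the layers have bounded size.

\subsection*{Remaining Questions}

The proof of Lemma~\ref{lem:finite} uses the independence of disjoint subtrees in a path type. We do not know whether Theorem~\ref{thm:relevant} holds when $X$ is an arbitrary regular set. That extension would cover the promise that $\Win_w(t)$ is inhabited, which is the kind of promise in the problems of Pradic and Price~\cite{PP}. We have not determined the complexity of the decision procedure, and none of the proofs has been formalized.

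\end{document}
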